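\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PRM}{PRM}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqs}{\mathbb{F}_{q^s}}
\newcommand{\Zq}{\mathbb{Z}_{q^s}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\od}{\overline{d}}
\newcommand{\ove}{\overline{e}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Subfield subcodes over the projective plane]{Subfield subcodes of projective Reed-Muller codes over the projective plane: a short proof}
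\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gimenez, Ruano and San-Jos\'e found explicit bases and dimension formulas for the subfield subcodes of projective Reed-Muller codes over the projective plane and for their duals. We give a short proof of these results, for the same bases and for all degrees. We write a word as two polynomials and a scalar, one for each affine piece of the plane. The projective Reed-Muller code is then defined by equations with at most three terms in the coefficients, and its subfield subcode can be read off from them. No Gr\"obner bases are needed, and the basis of the subfield subcode is obtained without using its dual.
\end{abstract}

\maketitle

\section{Introduction}

The words of a linear code $C\subset\fqs^n$ whose coordinates lie in $\fq$ form its subfield subcode $C^\sigma=C\cap\fq^n$. This code inherits the length of $C$ and a bound for the minimum distance, but its dimension has to be computed. For affine Reed-Muller codes the computation is easy, because they are spanned by monomials and the Frobenius map permutes the monomials. One obtains a basis of traces indexed by cyclotomic sets \cite[Thm.~11]{GGHR}.

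Projective Reed-Muller codes \cite{Lachaud,Sorensen} are harder to treat, since the power of a homogeneous polynomial has a different degree. After studying the projective line in \cite{GRSline}, Gimenez, Ruano and San-Jos\'e solved the problem for the projective plane in \cite{GRS}. Their proof has three stages. A basis of the dual code is found by reducing traces of monomials modulo a Gr\"obner basis. Independent words of the subfield subcode are then built by homogenizing traces and correcting them with field equations. Finally, these words are shown to generate the code by three counting identities that match them with the dual basis. San-Jos\'e \cite{SJ} later gave an easier argument, in any dimension, for the degrees divisible by $(q^s-1)/(q-1)$. It rests on a recursive construction of the codes, which was extended to weighted projective spaces in \cite{NSJ}. We do not know of an earlier short proof covering every degree.

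In Section \ref{secprelim}, we describe a word by its restrictions to the three affine pieces of the plane. This decomposition is standard, see \cite{NM,GRS,SJ}. The key step is Proposition \ref{equations}, which gives the equations of the projective Reed-Muller code in terms of the coefficients of these restrictions. It can be seen as an explicit form, for the plane, of the recursive construction of \cite{SJ}. Its advantage is that membership in the code can be tested without producing a homogeneous polynomial.

In Section \ref{secplane}, we prove the main theorem of \cite{GRS} and its two basis theorems. The statements and the bases are due to the authors of \cite{GRS}. For the dual code we start as they do, from Delsarte's theorem, and we replace the Gr\"obner basis by restriction to the affine chart. For the subfield subcode we restrict to the line at infinity, as in \cite{SJ}. The equations determine the image of this restriction in every degree, which makes both the homogenization and the counting identities unnecessary. Section \ref{secex} contains an example.

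\section{Preliminaries}\label{secprelim}

Let $q$ be a prime power, let $s\geq 1$, and set $N=q^s-1$. Let $P^2\subset\fqs^3$ be the set of vectors whose leftmost nonzero coordinate is $1$, and let $n=|P^2|=q^{2s}+q^s+1$. For $F\in\fqs[x_0,x_1,x_2]$, we write $\ev(F)\in\fqs^n$ for the vector of values of $F$ on $P^2$. The \emph{projective Reed-Muller code} $\PRM_d(2)$ consists of the evaluations of the homogeneous polynomials of degree $d$. In particular, $\PRM_0(2)$ is spanned by the all-one vector $\one$. We write $\PRM_d^\sigma(2)$ for the subfield subcode, $\PRM_d^{\sigma,\perp}(2)$ for its dual, $\wt$ for the minimum distance, and $\Tr$ for the trace from $\fqs$ to $\fq$, applied coordinatewise to vectors.

We quote two classical results, both also used in \cite{GRS}. The first is \cite[Thms.~1 and 2]{Sorensen}; see \cite{GL} for a corrected proof of the minimum distance. The second is from \cite{Delsarte}.

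\begin{thm}\label{sorensen}
Let $1\leq d\leq 2N$, and write $d-1=\rho N+t$ with $0\leq t<N$. Then $\wt(\PRM_d(2))=(q^s-t)q^{s(1-\rho)}$. The dual of $\PRM_d(2)$ is $\PRM_{2N-d}(2)$ if $N\nmid d$, and it is $\PRM_{2N-d}(2)+\langle\one\rangle$ if $N\mid d$.
\end{thm}

\begin{thm}\label{delsarte}
Every linear code $C\subset\fqs^n$ satisfies $(C^\sigma)^\perp=\Tr(C^\perp)$.
\end{thm}

\subsection{Cyclotomic sets and traces in the affine case}

Let $\Zq=\{0,1,\dots,N\}$. Set $\overline{0}=0$ and, for $j>0$, let $\overline{j}\in\{1,\dots,N\}$ be congruent to $j$ modulo $N$. Then $x^j$ and $x^{\overline{j}}$ agree on $\fqs$. Every function $\fqs^m\to\fqs$ is given by a unique \emph{reduced} polynomial, that is, one with exponents in $\Zq^m$. We only use $m=2$, with variables $x_1,x_2$, and $m=1$, with variable $x_2$.

The map $j\mapsto\overline{qj}$ is a permutation of $\Zq$ fixing $0$ and $N$. We apply it coordinatewise to $c\in\Zq^m$ and denote the result by $q\cdot c$. The orbit of $c$ is its \emph{cyclotomic set} $\II_c$, and $n_c=|\II_c|$ divides $s$. We order pairs lexicographically, comparing second coordinates first. Let $\A$ and $\A^1$ be the sets of least elements of the cyclotomic sets for $m=2$ and $m=1$, respectively. If $a=(a_1,a_2)\in\A$, then $a_2\in\A^1$ and $n_{a_2}\mid n_a$.

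For $c\in\Zq^2$ put $|c|=c_1+c_2$. Let $\Delta_d$, $\Delta_{<d}$ and $\Delta_{\leq d}$ be the subsets of $\Zq^2$ defined by $|c|=d$, $|c|<d$ and $|c|\leq d$. Let $\A_{<d}$ and $\A_{\leq d}$ consist of the $a\in\A$ with $\II_a\subset\Delta_{<d}$ and $\II_a\subset\Delta_{\leq d}$, respectively.

For $a$ in $\A$ or $\A^1$, fix a primitive element $\xi_a$ of $\F_{q^{n_a}}$ and define
$$
\T_a(\lambda x^a)=\sum_{i=0}^{n_a-1}\lambda^{q^i}x^{q^i\cdot a},\qquad
E_a=\{\T_a(\lambda x^a)\mid \lambda\in\F_{q^{n_a}}\},\qquad
\tau_{a,r}=\T_a(\xi_a^rx^a).
$$
The index $r$ always runs through $0\leq r<n_a$, so that the $\tau_{a,r}$ form an $\fq$-basis of $E_a$. The next lemma is standard (compare \cite[Thm.~11]{GGHR}), and we include its proof.

\begin{lem}\label{affine}
Let $m\in\{1,2\}$.
\begin{enumerate}
\item A reduced polynomial $g=\sum_c g_cx^c$ is $\fq$-valued if and only if $g_{q\cdot c}=g_c^q$ for all $c$. In that case, $g_c=0$ implies that all coefficients indexed by $\II_c$ vanish.
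\item The space of $\fq$-valued reduced polynomials is the direct sum of the $E_a$.
\item If $c\in\II_a$, then $E_a$ is the set of functions $\Tr(\mu x^c)$ with $\mu\in\fqs$.
\end{enumerate}
\end{lem}

\begin{proof}
The reduced form of $g^q$ is $\sum_c g_c^qx^{q\cdot c}$, which gives (1). The condition in (1) says that $g_a\in\F_{q^{n_a}}$ for every $a$ and $g=\sum_a\T_a(g_ax^a)$. The summands have disjoint supports, so (2) follows. In (3) we may take $c=a$, because $\Tr(y^q)=\Tr(y)$. The values of $x^a$ lie in $\F_{q^{n_a}}$. Hence $\Tr(\mu x^a)=\T_a(\lambda x^a)$, where $\lambda$ is the image of $\mu$ under the surjective trace map $\fqs\to\F_{q^{n_a}}$.
\end{proof}

\subsection{Equations for projective Reed-Muller codes}

The set $P^2$ is the disjoint union of $\{1\}\times\fqs^2$, $\{(0,1)\}\times\fqs$ and $\{(0,0,1)\}$. Restricting to these three pieces, we write each word $f\in\fqs^n$ uniquely as
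$$
f=(f_0,f_1,w),\qquad f_0=\sum_{c\in\Zq^2}u_cx^c,\qquad f_1=\sum_{j\in\Zq}v_jx_2^j,\qquad w\in\fqs .
$$
The letters $u_c$, $v_j$, $w$ always denote these coefficients of the word being considered. The indicator functions of the three pieces are $x_0$, $(1-x_0)x_1$ and $(1-x_0)(1-x_1)$. For $c\in\Zq^2$ and $x^c=x_1^{c_1}x_2^{c_2}$, we have
\begin{equation}\label{monomials}
\ev(x_0x^c)=(x^c,0,0),\qquad
\ev(x^c)=\begin{cases}(x^c,x_2^{c_2},0)&\text{if }c_1>0,\\ (x_2^{c_2},x_2^{c_2},1)&\text{if }c_1=0.\end{cases}
\end{equation}
From now on, when speaking of spans and bases, we identify a polynomial with its evaluation on $P^2$.

\begin{lem}\label{generators}
For $0\leq d\leq 2N$, the code $\PRM_d(2)$ is spanned by the monomials $x_0x^c$ with $c\in\Delta_{<d}$ and $x^c$ with $c\in\Delta_d\cup\Delta_{\od}$.
\end{lem}

\begin{proof}
In a monomial of degree $d$, replace a positive exponent of $x_0$ by $1$, and each exponent $j$ of $x_1$ or $x_2$ by $\overline{j}$. The evaluation does not change, and the degree in $x_1,x_2$ drops by $0$ or $N$. Thus we obtain a monomial from the list. Conversely, $x_0x^c$ arises from $x_0^{d-|c|}x^c$. If $|c|=\od<d$, then $x^c$ arises from the monomial obtained by adding $N$ to a nonzero coordinate of $c$.
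\end{proof}

For $1\leq d\leq 2N$, set $\Delta_d^*=\Delta_d\setminus\{(N,\od)\}$.

\begin{prop}\label{equations}
Let $1\leq d\leq 2N$. A word $(f_0,f_1,w)$ lies in $\PRM_d(2)$ if and only if
\begin{align}
&u_c=0\ \text{ for }|c|>d,\qquad v_j=0\ \text{ for }j>d,\tag{E1}\label{E1}\\
&u_c=v_{c_2}\ \text{ for }c\in\Delta_d^*,\tag{E2}\label{E2}\\
&u_{(N,\od)}=v_{\od}-w.\tag{E3}\label{E3}
\end{align}
In particular, $(f_0,0,0)\in\PRM_d(2)$ if and only if $u_c=0$ for all $|c|\geq d$.
\end{prop}

\begin{proof}
By Lemma \ref{generators} and \eqref{monomials}, the code is spanned by the following words:
\begin{enumerate}
\item[(G1)] $(x^c,0,0)$, for $c\in\Delta_{<d}$;
\item[(G2)] $(x_1^{\overline{d-j}}x_2^j,\,x_2^j,\,0)$, for $j\in\Zq$ with $j<d$;
\item[(G3)] $(x_2^{\od},\,x_2^{\od},\,1)$.
\end{enumerate}
All of them satisfy \eqref{E1}. The words (G1) satisfy \eqref{E2} and \eqref{E3}, since these equations involve only coefficients $u_c$ with $|c|\geq d$. For (G2), we need only check an equation in \eqref{E2} or \eqref{E3} that contains $v_j$. Its left side is $u_{(d-j,j)}$ with $d-j\leq N$; for \eqref{E3}, note that $j=\od<d$ gives $d-j=N$. So it reads $1=1$. For (G3), equation \eqref{E3} reads $0=1-1$. Equation \eqref{E2} holds because the only possible element of $\Delta_d^*$ with second coordinate $\od$ is $(0,\od)$.

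Conversely, take a solution of the equations. Subtracting multiples of (G3) and then of (G2), we may assume that $w=0$ and $v_j=0$ for $j<d$. If $d>N$, this means that $f_1=0$. If $d\leq N$, then \eqref{E1} gives $v_j=0$ for $j>d$ and $u_{(N,d)}=0$, so $v_d=0$ by \eqref{E3}, and again $f_1=0$. With $f_1=0$ and $w=0$, the equations say exactly that $u_c=0$ for $|c|\geq d$. The word is then a combination of the words (G1).
\end{proof}

\section{Codes over the projective plane}\label{secplane}

Throughout this section, $1\leq d\leq 2N$.

\begin{defn}\label{admissible}
We call $b\in\A^1$ \emph{admissible} if every $j\in\II_b$ satisfies $j\leq d$, and $\II_{(d-j,j)}\subset\Delta_{\leq d}$ for every $j\in\II_b$ with $j>d-N$. Let $\beta$ be the least element of $\II_{\od}$, and let $Y$ be the set of admissible elements other than $\beta$. We distinguish three cases:
\begin{enumerate}
\item[(I)] $\II_{(N,\od)}\subset\Delta_{\leq d}$;
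\item[(II)] $\II_{(N,\od)}\not\subset\Delta_{\leq d}$ and $\beta$ is admissible;
\item[(III)] $\II_{(N,\od)}\not\subset\Delta_{\leq d}$ and $\beta$ is not admissible.
\end{enumerate}
\end{defn}

The following is \cite[Thm.~3.1]{GRS}. It will follow from the basis in Theorem \ref{primal}. The basis of the dual code is given in Theorem \ref{dual}, and the two proofs are independent of each other.

\begin{thm}\label{main}
The code $\PRM_d^\sigma(2)$ has length $q^{2s}+q^s+1$ and dimension
$$
\dim\PRM_d^\sigma(2)=\sum_{a\in\A_{<d}}n_a+\sum_{b\in Y}n_b+\epsilon,
$$
where $\epsilon$ equals $n_{\od}+1$, $1$ or $0$ in cases {\rm(I)}, {\rm(II)} and {\rm(III)}, respectively. If $d-1=\rho N+t$ with $0\leq t<N$, then
$$
\wt(\PRM_d^\sigma(2))\geq\wt(\PRM_d(2))=(q^s-t)q^{s(1-\rho)}.
$$
\end{thm}

\subsection{Dual codes of the subfield subcodes}

Let $e=2N-d$, let $\gamma$ be the least element of $\II_{\ove}$, and let $z=(0,\gamma)\in\A$. Set
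\begin{gather*}
U_0=\{a\in\A\mid\II_a\cap\Delta_{<e}\neq\emptyset\},\qquad
U_1=\{a\in\A\mid\II_a\cap(\Delta_e\cup\Delta_{\ove})\neq\emptyset\},\\
U_{01}=U_0\cap U_1,\qquad V=\{a_2\mid a\in U_{01}\}\setminus\{\gamma\}.
\end{gather*}
We consider the sets of polynomials
\begin{align*}
D_1&=\{\tau_{a,r}\mid a\in U_1\}\cup\{x_0\tau_{a,r}\mid a\in U_0\setminus U_1\},\\
D_2&=\{(x_0-1)(\tau_{b,r}+\tau_{b,r}(1)(x_1-1))\mid b\in V\}.
\end{align*}
If $z\notin U_{01}$, let $D_3=\emptyset$. If $z\in U_{01}$, let $D_3$ consist of the $n_\gamma$ polynomials $x_0\tau_{\gamma,r}$, together with $(x_0-1)(x_1-1)$ when there is $a\in U_{01}\setminus\{z\}$ with $a_2=\gamma$. Finally, let $D_4=\{1\}$ if $d=N$, and $D_4=\emptyset$ otherwise.

\begin{rem}
These are the sets of \cite[\S3.1]{GRS}. In the language of that paper, $a\in U_0$ means that $M_a(d^\perp)$ contains a monomial divisible by $x_0$, and $a\in U_1$ means that it contains one not divisible by $x_0$. Thus $a\in U_{01}$ means that it contains monomials of the two types. The assumption made there that the primitive elements have nonzero trace will not be needed.
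\end{rem}

\begin{thm}\label{dual}
The evaluation of $D=D_1\cup D_2\cup D_3\cup D_4$ is a basis of $\PRM_d^{\sigma,\perp}(2)$.
\end{thm}

\begin{proof}
We first show that $D_1\cup D_2\cup D_3$ is a basis of $\Tr(\PRM_e(2))$. Since $x_0$ only takes the values $0$ and $1$, Lemmas \ref{generators} and \ref{affine}(3) give
$$
\Tr(\PRM_e(2))=\sum_{a\in U_0}x_0E_a+\sum_{a\in U_1}E_a=\langle D_1\rangle+K,
\qquad K=\sum_{a\in U_{01}}(1-x_0)E_a .
$$
The first components of the words of $D_1$ are independent by Lemma \ref{affine}(2), while those of $K$ are zero. So it suffices to join a basis of $K$ to $D_1$.

If $a\in U_{01}$ and $a_1=0$, then $(0,\ove)\in\II_a$ by the definition of $U_1$, so $a=z$. For $a\in U_{01}$, formula \eqref{monomials} and Lemma \ref{affine}(3) therefore give
$$
(1-x_0)E_a=\begin{cases}\{(0,g,0)\mid g\in E_{a_2}\}&\text{if }a\neq z,\\ \{(0,g,g(1))\mid g\in E_\gamma\}&\text{if }a=z.\end{cases}
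$$
The polynomials of $D_2$ evaluate to the words $(0,-\tau_{b,r},0)$ with $b\in V$. By Lemma \ref{affine}(2), these words are independent and $K=\langle D_2\rangle\oplus K_\gamma$, where $K_\gamma$ is the sum of the spaces $(1-x_0)E_a$ with $a\in U_{01}$ and $a_2=\gamma$.

If there is such an $a$, then $z\in U_{01}$. Indeed, $z\in U_1$ always, and $c\in\II_a\cap\Delta_{<e}$ gives $(0,c_2)\in\II_z\cap\Delta_{<e}$. Hence $K_\gamma=0$ if $z\notin U_{01}$. If $z$ is the only such $a$, the polynomials $(1-x_0)\tau_{\gamma,r}$ are a basis of $K_\gamma$. If there is another one, we must adjoin exactly the word $(0,0,1)=\ev((x_0-1)(x_1-1))$, because $g(1)\neq0$ for some $g\in E_\gamma$ by surjectivity of the trace. Since $\tau_{\gamma,r}\in E_z\subset\langle D_1\rangle$, we may replace $(1-x_0)\tau_{\gamma,r}$ by $x_0\tau_{\gamma,r}$ in the resulting basis of $\Tr(\PRM_e(2))$. This gives $D_1\cup D_2\cup D_3$.

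By Theorems \ref{sorensen} and \ref{delsarte}, $\PRM_d^{\sigma,\perp}(2)=\Tr(\PRM_e(2))$ if $d\neq N$; for $d=2N$, recall that $\one\in\PRM_0(2)$. If $d=N$, the dual code is $\Tr(\PRM_N(2))+\fq\one$, and we must check that this sum is direct. By \eqref{E2}, the words of $\PRM_N(2)$ satisfy $u_{(N,0)}=v_0$. Multiplication by $q$ fixes both indices, so the traces of these words satisfy the same equation. The word $\one$ does not, since it has $u_{(N,0)}=0$ and $v_0=1$.
\end{proof}

\begin{cor}
We have
$$
\dim\PRM_d^{\sigma,\perp}(2)=\sum_{a\in U_0\cup U_1}n_a+\sum_{b\in V}n_b+|D_3|+|D_4|.
$$
\end{cor}

\subsection{Subfield subcodes}

We begin with two observations on Definition \ref{admissible}. First, $\Delta_d^*$ consists of the pairs $(d-j,j)\in\Zq^2$ with $j>d-N$, together with $(N,0)$ when $d=N$. As $\II_{(N,0)}=\{(N,0)\}$, an element $b\in\A^1$ is admissible if and only if
\begin{equation}\label{adm}
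\II_b\subset\{0,\dots,d\}\quad\text{and}\quad\II_c\subset\Delta_{\leq d}\ \text{ for all }c\in\Delta_d^*\text{ with }c_2\in\II_b.
\end{equation}
Second, in case (I) every $j\in\II_\beta$ satisfies $j\leq d-N$. So in that case $d>N$ and $\beta$ is admissible.

We now recall the polynomials of \cite[\S3.2]{GRS}. For an admissible $b$, let
$$
Y_b=\{a\in\A_{\leq d}\mid\II_a=\II_{(\overline{d-j},j)}\text{ for some }j\in\II_b\}.
$$
Every $a\in Y_b$ has $a_2=b$, and hence $\F_{q^{n_b}}\subset\F_{q^{n_a}}$. For $\lambda\in\F_{q^{n_b}}$, define
$$
h_b(\lambda)=x_0\sum_{a\in Y_b}\T_a(\lambda x^a)+(1-x_0)x_1\T_b(\lambda x_2^b).
$$
When $\beta$ is admissible, we also define
$$
l=h_\beta(1)+(1-x_0)(1-x_1)x_2^d,\qquad l'=l-x_0\T_{(N,\beta)}(x_1^Nx_2^\beta).
$$
Let $B_1=\{x_0\tau_{a,r}\mid a\in\A_{<d}\}$, let $B_2=\{h_b(\xi_b^r)\mid b\in Y,\ 0\leq r<n_b\}$, and let
$$
B_3=\begin{cases}
\{l'\}\cup\{h_\beta(\xi_\beta^r)\mid 0\leq r<n_\beta\}&\text{in case (I)},\\
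\{l\}&\text{in case (II)},\\
\emptyset&\text{in case (III)}.
\end{cases}
$$

\begin{lem}\label{membership}
The evaluation of $B_2\cup B_3$ is contained in $\PRM_d^\sigma(2)$.
\end{lem}

\begin{proof}
These words are $\fq$-valued by Lemma \ref{affine}(2), so we only have to check the equations of Proposition \ref{equations}. Let $b$ be admissible and put $\Theta=\bigcup_{a\in Y_b}\II_a\subset\Delta_{\leq d}$. The word $h_b(\lambda)$ has $f_1=\T_b(\lambda x_2^b)$, $w=0$, and
$$
u_c=v_{c_2}\ \text{ for }c\in\Theta,\qquad u_c=0\ \text{ for }c\notin\Theta,
$$
because for $a\in Y_b$ the coefficients of $x^{q^i\cdot a}$ and $x_2^{q^i\cdot b}$ are both $\lambda^{q^i}$. Thus \eqref{E1} holds. For \eqref{E2}, let $c\in\Delta_d^*$. If $c_2\in\II_b$, then $c\in\Theta$ by \eqref{adm}, and otherwise $u_c=v_{c_2}=0$. If $b\neq\beta$, all the terms of \eqref{E3} vanish. If $b=\beta$ in case (I), then \eqref{E3} holds because $(N,\od)=(\overline{d-\od},\od)\in\Theta$.

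The word $l$ is obtained from $h_\beta(1)$ by setting $w=1$. In case (I), the word $l'$ is obtained from $l$ by setting $u_{(N,j)}=0$ for $j\in\II_\beta$, and none of these pairs $(N,j)$ lies in $\Delta_d^*$. These changes preserve \eqref{E1} and \eqref{E2}. For $l'$ in case (I), and for $l$ in case (II), where $(N,\od)\notin\Theta$, equation \eqref{E3} reads $0=1-1$.
\end{proof}

\begin{thm}\label{primal}
The evaluation of $B=B_1\cup B_2\cup B_3$ is a basis of $\PRM_d^\sigma(2)$.
\end{thm}

\begin{proof}
Consider the $\fq$-linear map $\pi(f_0,f_1,w)=(f_1,w)$ on $\PRM_d^\sigma(2)$. By Proposition \ref{equations}, its kernel consists of the words $(f_0,0,0)$ with $f_0$ an $\fq$-valued polynomial supported on $\Delta_{<d}$. By Lemma \ref{affine}, $B_1$ is a basis of this kernel.

We now determine the image. Let $(f_0,f_1,w)\in\PRM_d^\sigma(2)$. By \eqref{E1} and Lemma \ref{affine}(1),
\begin{equation}\label{vanish}
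u_c=0\quad\text{whenever}\quad\II_c\not\subset\Delta_{\leq d}.
\end{equation}
Suppose that $b\in\A^1$ is not admissible. Then \eqref{adm} fails, so $v_j=0$ for some $j\in\II_b$, either by \eqref{E1} or by \eqref{E2} and \eqref{vanish}. Hence the component of $f_1$ in $E_b$ is zero. Moreover, in cases (II) and (III), \eqref{E3} and \eqref{vanish} give $v_{\od}=w\in\fq$. In these cases the component of $f_1$ in $E_\beta$ is therefore $w\,\T_\beta(x_2^\beta)$, and in case (III) this forces $w=0$. So the image of $\pi$ is contained in
$$
W=\bigoplus_{b\in Y}\big(E_b\times\{0\}\big)\oplus W_\beta,\qquad
W_\beta=\begin{cases}
E_\beta\times\fq&\text{in case (I)},\\
\fq\cdot(\T_\beta(x_2^\beta),1)&\text{in case (II)},\\
0&\text{in case (III)}.
\end{cases}
$$
By Lemma \ref{membership}, $B_2\cup B_3$ lies in the code. The restriction of $h_b(\xi_b^r)$ is $(\tau_{b,r},0)$, and that of $l$ or $l'$ is $(\T_\beta(x_2^\beta),1)$. Thus $\pi$ maps $B_2\cup B_3$ bijectively onto a basis of $W$. Together with the basis $B_1$ of the kernel, this set gives a basis of the code.
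\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The dimension is $|B_1|+|B_2|+|B_3|$ by Theorem \ref{primal}, and $|B_3|=\epsilon$ since $n_\beta=n_{\od}$. The bound for the minimum distance follows from $\PRM_d^\sigma(2)\subset\PRM_d(2)$ and Theorem \ref{sorensen}.
\end{proof}

\section{An example}\label{secex}

\begin{ex}
Take the extension $\F_4\supset\F_2$ and $d=4$, so that $n=21$, $N=3$ and $\od=\beta=1$. The equations of $\PRM_4(2)$ are
$$
u_{(3,2)}=u_{(2,3)}=u_{(3,3)}=0,\qquad u_{(2,2)}=v_2,\qquad u_{(1,3)}=v_3,\qquad u_{(3,1)}=v_1-w.
$$
A binary word also satisfies $u_{(3,1)}=u_{(3,2)}^2=0$ and $u_{(1,3)}=u_{(2,3)}^2=0$, so $v_3=0$ and $v_1=w$. Here $Y=\{0\}$ and we are in case (II). The set $\A_{<4}$ consists of $(0,0)$, $(1,0)$, $(0,1)$, $(3,0)$, $(0,3)$ and $(2,1)$, which gives $|B_1|=9$. The two remaining elements of $B$ are
\begin{align*}
h_0(1)&=x_0(x_1+x_1^2)+(1-x_0)x_1,\\
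l&=x_0(x_1x_2+x_1^2x_2^2)+(1-x_0)x_1(x_2+x_2^2)+(1-x_0)(1-x_1)x_2^4.
\end{align*}
For the dual code we have $e=2$, $\gamma=1$, $U_0=\{(0,0),(1,0),(0,1)\}$, $U_1=\{(1,0),(0,1),(1,1)\}$ and $V=\{0\}$. Hence $|D_1|=7$, $|D_2|=1$, $|D_3|=2$ and $D_4=\emptyset$. The dimensions $11$ and $10$ agree with \cite[Table~1]{GRS}.
\end{ex}

\end{document}
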